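\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\cT{\mathcal{T}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finitely many eigenvalues determine a triangle among all convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Although convex planar domains form an infinite dimensional class, we prove that every triangle and every regular polygon is distinguished from all the other members of this class by finitely many Dirichlet eigenvalues, with H\"older stability. No smoothness and no bound on the number of corners are assumed. For almost every triangle the statement is false without convexity. The proof expresses the heat trace through the convex hull of a Brownian loop and finds a definite sign in its exponentially small terms.
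\end{abstract}

\maketitle

\section{Introduction}

Kac's question \cite{Kac} asks whether a planar domain $K$ can be recovered, up to congruence, from the eigenvalues $0<\lambda_1<\lambda_2\le\lambda_3\le\dots$ of
\[
-\Delta u_j=\lambda_ju_j\ \text{ in }K,\qquad u_j=0\ \text{ on }\partial K.
\]
Gordon, Webb and Wolpert \cite{GWW} answered it in the negative with a pair of nonconvex polygons. For convex planar domains the question is open. In this paper a \emph{convex domain} is any nonempty bounded open convex subset of $\RR^2$.

Several positive results use the whole spectrum. Ellipses of small eccentricity are determined among smooth domains \cite{HZ}. Regular polygons are determined among convex piecewise smooth domains with straight corners, by work of Enciso and G\'omez-Serrano \cite{EG}, and Looi and Sher \cite{LS} removed the assumption on the corners. Triangles are determined among triangles, as shown by Durso \cite{Durso} and later by Grieser and Maronna \cite{GM}.

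Much less is known when only finitely many eigenvalues are given. Chang and DeTurck \cite{CD} proved that a triangle is distinguished from the other triangles by a finite part of its spectrum, and Lu and Rowlett \cite{LR} gave the analogous statement for the regular $n$-gon among convex $n$-gons. Antunes and Freitas \cite{AF} conjectured that $\lambda_1,\lambda_2,\lambda_3$ suffice among triangles. G\'omez-Serrano and Orriols \cite{GO} proved that $\lambda_1,\lambda_2,\lambda_4$ do not, and further triples were excluded by Cavallina, Endo and Liu \cite{CEL}.

In all these finite results the competitors range over a finite dimensional family. For infinite dimensional classes, the examples come from isoperimetric inequalities, as pointed out in \cite{GO}: the disk is determined by $\lambda_1$ and $\lambda_2$ because it is the only maximizer of their quotient \cite{AB}. A count of parameters suggests that an arbitrary triangle, which is not known to solve any such extremal problem, should share its first $N$ eigenvalues with many other domains. We show that among convex domains this does not happen. Let $d(K,Q)$ be the least Hausdorff distance between $K$ and a congruent copy of $Q$.

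\begin{thm}\label{main}
Let $\cF$ be the set of triangles of unit area whose angles are at least $\alpha>0$, or the set consisting of one regular polygon. There is an integer $N$, depending only on $\cF$, such that for every $Q\in\cF$ and every convex domain $K$,
\[
\lambda_j(K)=\lambda_j(Q)\ \text{ for }j=1,\dots,N\quad\Longrightarrow\quad K\text{ is congruent to }Q.
\]
More precisely, there are $M,\beta>0$, depending only on $\cF$, such that
\[
d(K,Q)\le M\eta^\beta\qquad\text{whenever}\qquad \eta:=\max_{j\le N}|\lambda_j(K)-\lambda_j(Q)|\le 1/M .
\]
\end{thm}

\begin{rmk}\label{open}
The proof also gives, for every $n$, an integer $N$ and an open set of $n$-gons containing the regular one with the following property. A convex domain that shares its first $N$ eigenvalues with an $n$-gon $Q$ of this set is an $n$-gon isospectral to $Q$.
\end{rmk}

The number $N$ comes from a compactness argument and is not explicit. We do not show that it is independent of $\alpha$, and we do not settle the conjecture of Antunes and Freitas. The hypothesis of convexity cannot be dropped.

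\begin{prop}\label{nonconvex}
For almost every triangle $T$ and every $N$, there are arbitrarily small nonzero smooth perturbations of one side of $T$ that leave $\lambda_1,\dots,\lambda_N$ unchanged.
\end{prop}

We prove Theorem \ref{main} in two passes. The first one uses the whole spectrum and places $K$ near $Q$. Write
\[
Z_K(t)=\sum_je^{-t\lambda_j(K)},\qquad R_K(t)=Z_K(t)-\frac{|K|}{4\pi t}+\frac{|\partial K|}{8\sqrt{\pi t}} .
\]
The function $R_K$ depends only on the spectrum, and its shape tells triangles and polygons apart from the other convex domains.

\begin{thm}\label{global}
Let $K$ be a convex domain.
\begin{itemize}
\item[(a)] If $K$ is a triangle, $R_K$ is nonincreasing on $(0,\infty)$. Otherwise $R_K(t)>R_K(t/4)$ for all small $t$.
\item[(b)] $K$ is a polygon if and only if $R_K(t)-R_K(t/4)=O(e^{-c/t})$ as $t\to0$, for some $c>0$.
\end{itemize}
\end{thm}

The second pass is local and contains the main difficulty. A convex domain near $Q$ may have bent sides and rounded corners at arbitrarily small scales, so it does not lie in any analytic family fixed in advance. We compare it with a circumscribed polygon and divide all the eigenvalue differences by the first one. In the limit the defect becomes a probability measure on the boundary. A rounded corner produces an atom, which makes the heat trace too singular. A bent side produces a convex density, which creates an exponentially small term of definite sign. This term is larger than any that can be obtained by moving the vertices, because some loop through the bend is shorter than all the loops that feel the global shape of the polygon.

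The use of Brownian loops in this problem goes back to Kac \cite{Kac}, and their convex hull was linked to the heat trace of convex sets by Goldman \cite{Goldman}. Quadratic bounds for the area of eroded convex sets are due to Matheron \cite{Matheron}. The use of the Noetherian property of analytic germs is taken from Chang and DeTurck \cite{CD}. The exponentially small remainder for polygons in Theorem \ref{global}(b) is known \cite{BS}. The converse was obtained in \cite{EG,LS} for piecewise smooth convex domains.

Section \ref{sec:one} studies the heat trace of a single domain and proves Theorem \ref{global}. Section \ref{sec:proof} carries out the reduction to finitely many eigenvalues and proves Theorem \ref{main}. Section \ref{sec:details} contains the proofs of two perturbation lemmas and of Proposition \ref{nonconvex}.

\section{Reading the heat trace of one convex domain}\label{sec:one}

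Throughout, $C$ is a nonempty compact convex set, $h_C$ its support function and $\per C$ its perimeter, which for a segment is twice its length. The letters $c,M$ denote positive constants that may change. For a convex domain $K$ with outer normal $\nu$, put
\[
K\ominus C=\{x:x+C\subset K\},\qquad V(C)=\frac12\int_{\partial K}h_C(\nu)\,d\sigma,\qquad \rho(C)=\sup\{s:K\ominus sC\ne\emptyset\},
\]
\[
g_C(s)=|K\ominus sC|,\qquad q_C(s)=\frac{g_C(s)-|K|+2sV(C)}{s^2}.
\]
Thus $V(C)$ is the mixed area of $K$ and $C$. Both $V(C)$ and $|K\ominus C|$ are translation invariant in $C$ and continuous for the Hausdorff distance $d_H$.

\begin{lemma}\label{monotone}
The function $q_C$ is nonnegative and nondecreasing on $(0,\rho(C)]$.
\end{lemma}

\begin{proof}
By approximation we may take $K$ to be a polygon $\{x\cdot\nu_i<p_i\text{ for all }i\}$. Then $K\ominus sC=\{x\cdot\nu_i<p_i-sh_i\text{ for all }i\}$, with $h_i=h_C(\nu_i)$. For $s<\rho(C)$ let $J(s)$ be the set of indices that give sides of positive length. If $s<s'$, then $(K\ominus s'C)+(s'-s)C\subset K\ominus sC$, and hence $J(s')\subset J(s)$.

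The side lengths are continuous in $s$, so $g_C$ is $C^1$ on $[0,\rho(C))$, with $g_C'(0)=-2V(C)$. On an interval where $J$ is constant, $g_C$ is a quadratic form in the numbers $p_i-sh_i$, $i\in J$. There $g_C''$ is twice the area of the polygon $\{x\cdot\nu_i\le h_i,\ i\in J\}$ circumscribed about $C$. This area grows when $J$ shrinks. So $g_C''$ is nonnegative and nondecreasing, and the same holds for $q_C(s)=\int_0^1(1-r)g_C''(rs)\,dr$.
\end{proof}

Let $b:[0,1]\to\RR^2$ be the Brownian bridge from $0$ to $0$ with generator $\Delta$, and let $B$ be its convex hull. The Dirichlet heat kernel satisfies $4\pi t\,p_t(x,x)=\mathbb P(x+\sqrt t\,b\subset K)$. Integration in $x$ gives
\begin{equation}\label{FK}
4\pi\eps^2Z_K(\eps^2)=\EE|K\ominus\eps B| .
\end{equation}
Since $\mathbb P(h_B(\nu)>a)=e^{-a^2}$ for a unit vector $\nu$, we have $2\EE V(B)=\frac{\sqrt\pi}2|\partial K|$. Therefore
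\begin{equation}\label{Rq}
4\pi R_K(\eps^2)=\EE\,q_B(\eps).
\end{equation}
By Lemma \ref{monotone}, $(|K|-g_B(\eps))/\eps$ lies between $0$ and $2V(B)$ and tends to $2V(B)$ as $\eps\to0$. Dominated convergence recovers the known fact that $|K|$ and $|\partial K|$, and hence $R_K$, are determined by the spectrum.

Exponentially small terms will be estimated with the next lemma.

\begin{lemma}\label{LD}
Let $\Phi$ be a translation invariant Borel function of $C$ with $|\Phi(C)|\le M(1+\per C)$, and let $\ell>0$. The following hold as $\eps\to0$.
\begin{itemize}
\item[(a)] If $\Phi(C)=0$ whenever $\per C<\ell$, then $\EE|\Phi(\eps B)|\le e^{-(\ell^2-o(1))/4\eps^2}$, where the $o(1)$ depends only on $M$ and $\ell$.
\item[(b)] Suppose that $\Phi(C)\ge0$ whenever $\per C<\ell$, and that $\Phi\ge c>0$ near a set $C_0$ with $\per C_0=\ell_0<\ell$. Then $\EE\,\Phi(\eps B)\ge e^{-(\ell_0^2+o(1))/4\eps^2}$.
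\end{itemize}
\end{lemma}

\begin{proof}
By Schilder's theorem \cite{DZ}, the loops $\eps b$ satisfy a large deviation principle in the uniform norm with speed $\eps^{-2}$ and rate $\frac14\int_0^1|\gamma'|^2$. The rate is at least $\frac14(\per C)^2$ when $C$ is the hull of $\gamma$, with equality when $\gamma$ runs around $\partial C$ at constant speed. The upper bound on the closed set $\{\per C\ge\ell\}$ and H\"older's inequality give (a). For (b), apply the lower bound to a neighborhood of the loop around $C_0$, and bound the negative part of $\Phi$ by (a).
\end{proof}

Let $P$ be a convex $n$-gon with closed sides $e_1,\dots,e_n$. For $n\ge4$, let $\ell(P)$ be twice the least distance between two disjoint sides. For $n=3$, let $\ell(P)$ be the least perimeter of a possibly degenerate triangle with one vertex on each side. In both cases $\ell(P)$ is positive and continuous in the vertices.

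\begin{lemma}\label{sides}
If $\per C<\ell(P)$, then $P\ominus sC$ is an $n$-gon for all $s\in[0,1]$, and its area is a quadratic polynomial in $s$.
\end{lemma}

\begin{proof}
The side lengths are affine in $s$ as long as all of them are positive. If the $i$-th were the first to vanish, at $s_0\le1$, a translate of $s_0C$ would lie in $\overline P$ and meet $e_{i-1}$, $e_i$ and $e_{i+1}$. This forces $\per(s_0C)\ge\ell(P)$.
\end{proof}

\subsection{First pass: separating triangles from the other convex domains}

\begin{proof}[Proof of Theorem \ref{global}]
For $s\ge\rho(C)$ we have $g_C(s)=0$, so
\begin{equation}\label{after}
q_C'(s)=2s^{-3}\big(|K|-sV(C)\big)\qquad (s>\rho(C)).
\end{equation}
If $K$ is a triangle, $K\ominus sC$ is homothetic to $K$ and $g_C(s)=|K|(1-s/\rho(C))_+^2$. Then $V(C)=|K|/\rho(C)$, and $q_C$ is constant up to $\rho(C)$ and decreasing afterwards. By \eqref{Rq}, $R_K$ is nonincreasing.

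For a general $K$ define the continuous function
\[
\delta(C)=q_C(1)-q_C(1/2)=g_C(1)-4g_C(1/2)+3|K|-2V(C).
\]
By \eqref{Rq}, $4\pi\eps^2(R_K(\eps^2)-R_K(\eps^2/4))=\EE\,\delta(\eps B)$. If $K$ is a polygon, Lemmas \ref{sides} and \ref{LD}(a) show that this is exponentially small.

Assume from now on that $K$ is not a triangle, and let
\[
L=\min\{\per C:K\ominus C=\emptyset\}>0 .
\]
The minimum is attained, and $\rho(C)\ge L/\per C$. By Lemma \ref{monotone}, $\delta(C)\ge0$ whenever $K\ominus C\neq\emptyset$, in particular when $\per C<L$. A \emph{chord} will mean an intersection of $\overline K$ with a line that has positive length. Given a direction, which we take to be horizontal, let $w(y)$, $y_-\le y\le y_+$, be the length of the intersection at height $y$. It is a concave function.

\smallskip
\emph{Case 1: some chord of length $r_0<L/2$ ends at an extreme point of $\overline K$.} Take this chord to be horizontal, at height $y_0$, and let $S$ be a horizontal segment of length $r_1\in(r_0,L/2)$. Since $S$ fits in $K$, we have $\max w>r_1$. We claim that $\delta(S)>0$.

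Write $\{w>r\}$ as an interval with endpoints $y_-(r)<y_+(r)$, where $y_-(r)$ is convex and $y_+(r)$ is concave. From $g_S(s)=\int(w-sr_1)_+\,dy$ we get
\[
g_S'(s)=-r_1\big(y_+(sr_1)-y_-(sr_1)\big).
\]
If $\delta(S)=0$, the nondecreasing function $g_S''$ is constant on $(0,1)$, so both $y_\pm(r)$ are affine on $(0,r_1)$. After a reflection we may assume that $y_0$ lies below the points where $w$ is maximal. Then $y_-(r_0)=y_0$ and $y_-(r)>y_0$ for $r>r_0$. So $y_-(r)$ is affine and strictly increasing on $(0,r_1)$, and its inverse $w$ is affine in a neighborhood of $y_0$. Now $w$ is the difference of a concave and a convex function, which describe the right and left boundaries of $K$. Both must be affine near $y_0$. Hence neither end of the chord is an extreme point, a contradiction.

Lemma \ref{LD}(b), with $\ell=L$ and $C_0=S$, now gives
\begin{equation}\label{case1}
\EE\,\delta(\eps B)\ge e^{-(4r_1^2+o(1))/4\eps^2}.
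\end{equation}
If $K$ is not a polygon, it has pairs of extreme points that are arbitrarily close, and the segment joining two extreme points is a chord. So \eqref{case1} holds with $r_1$ arbitrarily small. This completes the proof of (b).

\smallskip
\emph{Case 2: there is no such chord.} Then $K$ is a polygon with at least four sides. The least distance $m$ between disjoint sides is realized by a chord that ends at a vertex, so $m\ge L/2$.

Let $C$ be any minimizer in the definition of $L$, translated so that it lies in $\overline K$. It meets two disjoint sides, since otherwise it meets at most two adjacent ones and can be pushed into $K$. Thus $L=\per C\ge2m\ge L$, and $C$ is a segment $[p,p']$ of length $m$. Take it to be horizontal, and choose points $a_\pm\in\overline K$ at the heights $y_\pm$. The convex hull of $p,p',a_+,a_-$ has area $m(y_+-y_-)/2=V(C)$. Hence $V(C)\le|K|$, and equality would make $K$ a quadrilateral with diagonal $C$. In that event one of the two sides at $p$ would make an acute angle with $C$. It would then contain points at distance less than $m$ from $p'$, which lies on the opposite side. This contradicts the definition of $m$. So $V(C)<|K|$ for every minimizer.

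By compactness there is $\ell\in(L,2L)$ such that $V(C)<|K|$ whenever $\per C<\ell$ and $K\ominus C=\emptyset$. For these sets $1/2<\rho(C)\le1$, and Lemma \ref{monotone} and \eqref{after} give
\[
\delta(C)\ge q_C(1)-q_C(\rho(C))\ge0 .
\]
The last inequality is strict when $\rho(C)<1$, in particular for a slightly enlarged minimizer. Lemma \ref{LD}(b) shows again that $\EE\,\delta(\eps B)>0$ for small $\eps$, and (a) follows.
\end{proof}

\subsection{Second pass: detecting a bent side}

We consider convex polygons $P$ with the following property:
\[
\parbox{0.8\textwidth}{every interior point $x$ of a side $e$ satisfies $\operatorname{dist}(x,\partial P\setminus e)<\ell(P)/2$.}\tag{S}
\]

\begin{lemma}\label{short}
All triangles and all regular polygons satisfy \textup{(S)}.
\end{lemma}

\begin{proof}
For a regular $n$-gon with $n\ge4$, $\ell(P)/2$ is the side length and the claim is clear. Consider a triangle with vertices $A_i$, angles $\alpha_i$ and altitudes $H_i$. We use the classical solution of Fagnano's problem.

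If the triangle is acute, then $\ell(P)=2H_i\sin\alpha_i$ for each $i$. The point $x=sA_1+(1-s)A_2$ is at distances $sH_1$ and $(1-s)H_2$ from the other two sides. If both were at least $\ell(P)/2$, we would get $1\ge\sin\alpha_1+\sin\alpha_2>\sin\alpha_1+\cos\alpha_1>1$.

If $\alpha_3\ge\pi/2$, then $\ell(P)=2H_3$. The segments perpendicular to $A_1A_2$ prove the claim at every point except the foot of the altitude from $A_3$. That point is at distance $H_3\cos\alpha_1<H_3$ from $A_1A_3$.
\end{proof}

Let $u_j$ be orthonormal eigenfunctions of $P$. On the open sides put
\[
k_t=\sum_je^{-t\lambda_j}(\partial_\nu u_j)^2 .
\]
Let $z_i(C)$ be the midpoint of the face of $C$ with outer normal $\nu_i$, and let
\[
I_i(C)=\{x\in e_i:x-z_i(C)+C\subset\overline P\}.
\]

\begin{lemma}\label{hadamard}
For every Borel function $\psi\ge0$ on the open sides,
\[
4\pi\eps^4\int_{\partial P}k_{\eps^2}\,\psi\,d\sigma=\EE\,\Psi(\eps B),\qquad\text{where}\quad\Psi(C)=\sum_i\int_{I_i(C)}\psi\,d\sigma .
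\]
\end{lemma}

\begin{proof}
Both sides define measures in $\psi$, so we may assume that $\psi$ is smooth and compactly supported in the open sides. Let $\psi_i(x)$ be the value of $\psi|_{e_i}$, extended by zero, at the projection of $x$ onto the line of $e_i$. For small $r$ put
\[
P^r=\{x:x\cdot\nu_i<p_i+r\psi_i(x)\text{ for all }i\}.
\]
By Hadamard's formula \cite{Henry}, summed over each eigenspace, the derivative of $Z_{P^r}(t)$ at $r=0$ is $t\int k_t\psi\,d\sigma$. Differentiation term by term is allowed because $|\lambda_j(P^r)-\lambda_j(P)|\le M|r|\lambda_j(P)$ by the min-max principle.

On the other hand, $4\pi\eps^2Z_{P^r}(\eps^2)=\EE|\{x:x+\eps b\subset P^r\}|$. Put $C=\eps B$. Almost surely each face of $C$ with normal $\nu_i$ is a single point, and the width of $C$ in the direction $\nu_i$ differs from that of $P$. The first fact shows that the $i$-th constraint on $x$ reads
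\[
x\cdot\nu_i<p_i-h_C(\nu_i)+r\psi_i(x+z_i(C))+o(r),
\]
uniformly in $x$. The second shows that $\{x:x+C\subset\overline P\}$ is a polygon with nonempty interior, a point, or empty. In each case the derivative of the area at $r=0$ is $\Psi(C)$. The difference quotients are uniformly bounded, since $P^r$ lies between the polygons obtained by moving the sides of $P$ by $\pm|r|\max|\psi|$. Dominated convergence finishes the proof.
\end{proof}

For $\tau>0$ we use the following operator, which annihilates quadratic polynomials:
\[
\cT Y(\eps)=Y(\eps)-3Y((1+\tau)\eps)+3Y((1+2\tau)\eps)-Y((1+3\tau)\eps).
\]

\begin{prop}\label{bend}
Let $P$ satisfy \textup{(S)}. Let $\psi\ge0$ be convex on each open side and not affine on at least one of them. Suppose that $U(\eps)=4\pi\eps^4\int k_{\eps^2}\psi\,d\sigma$ is bounded as $\eps\to0$. Then there are $\tau>0$ and $0<\ell'<\ell(P)/(1+3\tau)$ such that
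\[
\cT U(\eps)\ge e^{-\ell'^2/4\eps^2}\qquad\text{for all small }\eps .
\]
\end{prop}

\begin{proof}
As $\eps$ decreases to $0$, the intervals $I_i(\eps B)$ increase and exhaust the open sides. By Lemma \ref{hadamard} and monotone convergence, $\psi$ is integrable. Identify $e_i$ with $[0,|e_i|]$, and let $\Xi_i$ be a primitive of $\psi$ there. Then $\Xi_i$ is continuous and $\Xi_i'''=\psi''$ is a nonnegative measure on the open side.

If $\per C<\ell(P)$, Lemma \ref{sides} gives $I_i(C)=[a_i(C),|e_i|-b_i(C)]$. Here $a_i(C)$ and $b_i(C)$ are the distances from $z_i(C)$ to the ends of the $i$-th side of the polygon with normals $\nu_1,\dots,\nu_n$ circumscribed about $C$. They are homogeneous of degree one in $C$. Let $\Phi(C)$ be the result of applying $\cT$ to $s\mapsto\Psi(sC)$ at $s=1$. Then $\Phi$ is bounded and $\cT U(\eps)=\EE\,\Phi(\eps B)$. For $\per C<\ell(P)/(1+3\tau)$ and $s\le1+3\tau$,
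\[
\Psi(sC)=\sum_i\Big(\Xi_i\big(|e_i|-sb_i(C)\big)-\Xi_i\big(sa_i(C)\big)\Big).
\]
Each of these $2n$ terms has nonpositive third derivative in $s$, and so contributes a nonnegative amount to $\Phi(C)$. The contribution of $-\Xi_i(sa_i)$ is a continuous function of $a_i$. It is strictly positive when the interval $(a_i,(1+3\tau)a_i)$ meets the support of $\psi''$.

Choose a point $x_0$ of the support of $\psi''$ in the interior of a side $e_i$. By (S) there is $y_0\in\partial P\setminus e_i$ such that the segment $C_0=[x_0,y_0]$ has $\per C_0<\ell(P)$. The point $y_0$ lies on a side adjacent to $e_i$. Orient $e_i$ so that the common vertex is at $0$. Then $a_i(C_0)=x_0$. Moreover $a_i$ is continuous at $C_0$ and at its dilates, because $C_0$ touches the line of $e_i$ at a single point.

Fix $\tau$ with $(1+3\tau)\per C_0<\ell(P)$, and let $C_1=(1+\tau)^{-1}C_0$. Then $a_i(C_1)<x_0<(1+3\tau)a_i(C_1)$, so $\Phi\ge c>0$ near $C_1$. The result follows from Lemma \ref{LD}(b), with $\ell'=\per C_0$.
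\end{proof}

\section{Proof of Theorem \ref{main} and reduction to a finite number of eigenvalues}\label{sec:proof}

Fix a convex $n$-gon $P$. For small $\theta\in\RR^{2n}$, let $P_\theta$ be the polygon obtained by displacing the vertices of $P$ by $\theta$. By Weyl's law there is $c_0>0$ such that the numbers $\Lambda\ge1$ at distance at least $c_0$ from the spectrum of $P$ form an unbounded set. We call them \emph{gap points}, and write
\[
Z(\theta,t)=Z_{P_\theta}(t),\qquad Z^\Lambda(\theta,t)=\sum_{\lambda_j(P_\theta)<\Lambda}e^{-t\lambda_j(P_\theta)} .
\]
The next two lemmas are proved in Section \ref{sec:details}.

\begin{lemma}\label{analytic}
There is a complex ball centered at $\theta=0$ to which all the functions $Z(\cdot,t)$, $t>0$, extend holomorphically, with $|Z(\theta,t)|\le Mt^{-2}$. For each gap point $\Lambda$, the function $Z^\Lambda(\cdot,t)$ is analytic near $0$. Each of its derivatives at $0$ tends to the corresponding derivative of $Z(\cdot,t)$ as $\Lambda\to\infty$.
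\end{lemma}

Let $K$ be a convex domain close to $P$. For each side of $P$, choose a point of $\partial K$ nearest to its midpoint, and a supporting line of $K$ at that point. These lines bound an $n$-gon $K^\sharp\supset K$, whose vertices tend to those of $P$ as $K\to P$. We measure the defect of $K$ by
\[
D(K)=\lambda_1(K)-\lambda_1(K^\sharp)\ge0 .
\]
Let $\varphi=u_1>0$ be the first eigenfunction of $P$ and put $\hat u_j=u_j/\varphi$.

\begin{lemma}\label{defect}
The following statements hold.
\begin{itemize}
\item[(a)] The functions $\hat u_j$ and $G_t=\sum_je^{-t\lambda_j}\hat u_j^2$ extend continuously to $\overline P$, and the series converges uniformly. At each vertex $v$, $t^2G_t(v)\to\infty$ as $t\to0$.
\item[(b)] There are $M,\beta>0$ such that $d_H(K,K^\sharp)\le MD(K)^\beta$ for all $K$ close to $P$.
\item[(c)] Let $K_m\to P$ with $D_m=D(K_m)>0$. There are a subsequence and a probability measure $\omega$ on $\partial P$ such that, for every eigenvalue $\lambda$ of $P$,
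\[
\frac1{D_m}\sum_{j:\,\lambda_j(P)=\lambda}\big(\lambda_j(K_m)-\lambda_j(K_m^\sharp)\big)\longrightarrow\sum_{j:\,\lambda_j(P)=\lambda}\int\hat u_j^2\,d\omega .
\]
On each open side, $d\omega=\psi\,(\partial_\nu\varphi)^2d\sigma$, where $\psi\ge0$ is convex and vanishes at the midpoint.
\end{itemize}
\end{lemma}

The differences in (c) are nonnegative by domain monotonicity. So, along the subsequence, each of them is $O(D_m)$.

Let $\mathcal O$ be the ring of germs of holomorphic functions of $(\theta,\theta')$ at the origin, and $\mathfrak m$ its maximal ideal. Let $\mathcal I$ be the ideal generated by the germs $Z^\Lambda(\theta',t)-Z^\Lambda(\theta,t)$, for all gap points $\Lambda$ and all $t>0$. Since $\mathcal O$ is Noetherian, finitely many of these germs generate $\mathcal I$. We call them $f_1,\dots,f_r$. They involve only finitely many eigenvalues.

\begin{lemma}\label{ideal}
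If $(\theta,\theta')$ is real and small and $f_1,\dots,f_r$ vanish there, then $P_\theta$ and $P_{\theta'}$ are isospectral.
\end{lemma}

\begin{proof}
Let $E_t=Z(\theta',t)-Z(\theta,t)$. The image of $\mathcal I$ in the finite dimensional space $\mathcal O/\mathfrak m^k$ is closed. So Lemma \ref{analytic} gives $E_t\in\mathcal I+\mathfrak m^k$ for all $k$, and $E_t\in\mathcal I$ by Krull's intersection theorem \cite[Chapter 10]{AM}. The functions $E_t$ are holomorphic on a common ball. Their common zero set is therefore defined, near the origin, by finitely many of them \cite[Chapter II]{GR}. Near the origin, each of these finitely many functions vanishes wherever $f_1,\dots,f_r$ do. Hence the two heat traces agree for all $t$.
\end{proof}

The key estimate says that finitely many eigenvalues control the defect linearly.

\begin{prop}\label{key}
Let $P$ satisfy \textup{(S)}. There are $N$ and $M$ such that
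\[
D(K)\le M\max_{j\le N}|\lambda_j(K)-\lambda_j(P_\theta)|
\]
for all convex domains $K$ sufficiently close to $P$ and all sufficiently small $\theta$.
\end{prop}

\begin{proof}
If not, there are $K_m\to P$ and $\theta_m\to0$ such that $D_m=D(K_m)>0$ and
\begin{equation}\label{contra}
\lambda_j(K_m)-\lambda_j(P_{\theta_m})=o(D_m)\qquad\text{for every }j .
\end{equation}
Write $K_m^\sharp=P_{\theta_m'}$ and pass to the subsequence of Lemma \ref{defect}(c).

\smallskip
\emph{Step 1: the limit equation.} By \eqref{contra} and Lemma \ref{defect}(c), $f_i(\theta_m,\theta_m')=O(D_m)$. Along a further subsequence the quotients $f_i(\theta_m,\theta_m')/D_m$ converge. Then $f(\theta_m,\theta_m')/D_m$ converges for every $f\in\mathcal I$. The limit is a linear functional on $\mathcal I$ that vanishes on $\mathfrak m\mathcal I$.

By the Artin--Rees lemma \cite[Chapter 10]{AM}, $\mathcal I\cap\mathfrak m^k\subset\mathfrak m\mathcal I$ for some $k$. The functional is therefore the restriction of a linear functional on $\mathcal O/\mathfrak m^k$. In particular there is a differential operator $\cD$ in $\theta$, of finite order and with constant coefficients, such that
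\[
\frac{Z^\Lambda(\theta_m',t)-Z^\Lambda(\theta_m,t)}{D_m}\longrightarrow\cD Z^\Lambda(0,t)
\]
for all gap points $\Lambda$ and all $t>0$. By \eqref{contra} and Lemma \ref{defect}(c), the same limit equals $t\sum_{\lambda_j<\Lambda}e^{-t\lambda_j}\int\hat u_j^2\,d\omega$. Let $\Lambda\to\infty$ and use Lemma \ref{analytic}. With $F(\theta,\eps)=4\pi\eps^2Z(\theta,\eps^2)$, we obtain
\begin{equation}\label{limit}
U(\eps):=\cD F(0,\eps)=4\pi\eps^4\int G_{\eps^2}\,d\omega .
\end{equation}

\smallskip
\emph{Step 2: what moving the vertices can do.} By Lemma \ref{analytic} and Cauchy's estimates, every $C^k$ norm of $F(\cdot,\eps)$ on a fixed small real ball is $O(\eps^{-2})$. On such a ball we have the interpolation inequality
\begin{equation}\label{interp}
|\partial^aY(0)|\le M\|Y\|_{C^0}^{1-|a|/k}\|Y\|_{C^k}^{|a|/k},\qquad |a|<k .
\end{equation}
We apply it twice, with $k$ large.

First take $Y=F(\cdot,\eps)-|P_\theta|$. By \eqref{FK} and Lemma \ref{monotone}, $\|Y\|_{C^0}=O(\eps)$. So $\partial^aY(0)=O(\eps^{1-3|a|/k})$, and
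\begin{equation}\label{bounded}
U(\eps)\text{ is bounded as }\eps\to0 .
\end{equation}

Next fix $\tau>0$ and $0<\ell'<\ell(P)/(1+3\tau)$. Choose $\ell''>\ell'$ and a real ball on which $\ell(P_\theta)>(1+3\tau)\ell''$. By \eqref{FK} and Lemmas \ref{sides} and \ref{LD}(a), the function $Y=\cT F(\cdot,\eps)$ satisfies $\|Y\|_{C^0}\le e^{-(\ell''^2-o(1))/4\eps^2}$ on this ball. Then \eqref{interp} gives
\begin{equation}\label{small}
\cT U(\eps)=o\big(e^{-\ell'^2/4\eps^2}\big).
\end{equation}

\smallskip
\emph{Step 3: the contradiction.} By \eqref{limit}, \eqref{bounded} and Lemma \ref{defect}(a), $\omega$ has no mass at the vertices. On the open sides $G_t(\partial_\nu\varphi)^2=k_t$, so
\[
U(\eps)=4\pi\eps^4\int k_{\eps^2}\,\psi\,d\sigma .
\]
Since $\omega$ has mass one, $\psi$ is not identically zero on some side. It is nonnegative and vanishes at the midpoint of that side, so it is not affine there. Proposition \ref{bend} now contradicts \eqref{small}.
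\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to prove the stability estimate. If it fails, there are $Q_m\in\cF$ and convex domains $K_m$ with
\begin{equation}\label{fail}
\eta_m=\max_{j\le m}|\lambda_j(K_m)-\lambda_j(Q_m)|\le\frac1m,\qquad d(K_m,Q_m)>m\,\eta_m^{1/m}.
\end{equation}
After rigid motions and passing to a subsequence, $Q_m=P_{\theta_m}$ with $P\in\cF$ and $\theta_m\to0$. In the case of a regular polygon $\theta_m=0$.

The inradius of a convex domain is comparable to $\lambda_1^{-1/2}$, so the inradii of the $K_m$ are bounded above and below. The diameters are bounded too. Otherwise $K_m$ would contain arbitrarily many disjoint disks of a fixed radius, and the limits $\lambda_j(P)$ of $\lambda_j(K_m)$ would be bounded independently of $j$. By Blaschke's selection theorem, a subsequence of translates of $K_m$ converges to a convex domain $K$. Eigenvalues are continuous on convex domains, so $K$ is isospectral to $P$.

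If $P$ is a triangle, then $K$ is a triangle by Theorem \ref{global}(a), and isospectral triangles are congruent \cite{Durso,GM}. If $P$ is regular, then $K$ is a polygon by Theorem \ref{global}(b), and a convex polygon isospectral to a regular one is congruent to it \cite{EG}. We may thus assume that $K_m\to P$.

By Lemma \ref{short} and Proposition \ref{key}, $D(K_m)\le M\eta_m$ for large $m$. By Lemma \ref{defect}(b),
\[
d_H(K_m,K_m^\sharp)\le M\eta_m^\beta .
\]
Write $K_m^\sharp=P_{\theta_m'}$. Along a subsequence, $\lambda_j(K_m)-\lambda_j(K_m^\sharp)=O(D(K_m))$ for each $j$. This follows from Lemma \ref{defect}(c), or from (b) if $D(K_m)=0$. Hence $|f_i(\theta_m,\theta_m')|\le M\eta_m$ for $i=1,\dots,r$.

{\L}ojasiewicz's inequality \cite{BM} bounds the distance to the zero set of a real analytic function, locally, by a constant times a positive power of its absolute value. We apply it to $\sum f_i^2$, with $\theta$ frozen at $0$ in the regular case. After decreasing $\beta$, it provides a zero within distance $M\eta_m^\beta$ of $(\theta_m,\theta_m')$. By Lemma \ref{ideal} this zero is an isospectral pair, and by the results just quoted the pair is congruent. Thus $d(K_m^\sharp,Q_m)\le M\eta_m^\beta$. It follows that $d(K_m,Q_m)\le M\eta_m^\beta$, which contradicts \eqref{fail} for large $m$.
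\end{proof}

For Remark \ref{open}, let the $n$-gons $Q_m$ tend to the regular one and let $K_m$ share its first $m$ eigenvalues with $Q_m$. The same argument, with $\eta_m=0$, gives $K_m=K_m^\sharp$ for large $m$ along a subsequence. Lemma \ref{ideal} then shows that $K_m$ and $Q_m$ are isospectral.

\section{Details of the perturbation arguments}\label{sec:details}

\begin{proof}[Proof of Lemma \ref{analytic}]
Triangulate $P$ by diagonals and map it onto $P_\theta$ piecewise affinely. The Dirichlet form and the $L^2$ form of $P_\theta$ pull back to forms with piecewise constant coefficients that are analytic in $\theta$. On $H_0^1(P)$, with the Dirichlet inner product, they are represented by operators $A_\theta$ and $B_\theta$. These are holomorphic for small complex $\theta$ and satisfy
\[
A_\theta=1+O(|\theta|),\qquad B_\theta=B_0^{1/2}\big(1+O(|\theta|)\big)B_0^{1/2}
\]
in operator norm. The operator $B_0$ has eigenvalues $1/\lambda_j$, with $\lambda_j=\lambda_j(P)$. By Weyl's law $B_0^{1/2}$ is in the Schatten class of order $4$, so $B_\theta$ is uniformly Hilbert--Schmidt.

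For $z$ outside the spectrum of $P$ put
\[
\gamma(z)=\inf_j\frac{|\lambda_j-z|}{\lambda_j+|z|},\qquad W=(1+|z|B_0)^{-1/2}.
\]
Both $W$ and $|z|^{1/2}B_0^{1/2}W$ have norm at most one. Hence
\[
W(A_\theta-zB_\theta)W=(1-zB_0)W^2+O(|\theta|),
\]
uniformly in $z$, and the first term on the right has an inverse of norm $1/\gamma(z)$. So for $|\theta|<c\gamma(z)$ the function
\[
X(\theta,z)=\tr\big[\big((A_\theta-zB_\theta)^{-1}B_\theta\big)^2\big]
\]
is holomorphic and bounded by $M\gamma(z)^{-2}$. For real $\theta$ it equals $\sum_j(\lambda_j(P_\theta)-z)^{-2}$.

Let $\Gamma$ be the positively oriented boundary of the sector $\{|\arg z|<\pi/4\}$. By the residue theorem,
\[
Z(\theta,t)=-\frac1{2\pi it}\int_\Gamma e^{-tz}X(\theta,z)\,dz .
\]
Since $\gamma\ge c$ on $\Gamma$, the first assertion follows. For a gap point $\Lambda$, the difference $Z-Z^\Lambda$ is the same integral over the boundary of $\{|\arg z|<\pi/4,\ \operatorname{Re}z>\Lambda\}$. On this contour $\gamma\ge c/\Lambda$. For fixed $t$, the difference is therefore holomorphic and $O(\Lambda^3e^{-t\Lambda})$ on the ball $|\theta|<c/\Lambda$. By Cauchy's estimates each of its derivatives at $0$ tends to zero as $\Lambda\to\infty$.
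\end{proof}

\begin{proof}[Proof of Lemma \ref{defect}]
We use the boundary Harnack principle in the following form \cite{JK,DS}. In a Lipschitz domain, let two harmonic functions vanish on the part of the boundary inside a ball, the second being positive. Then their quotient is H\"older continuous up to the boundary in a smaller ball. Its norm is bounded by a constant times the supremum of the absolute value of the first function, divided by the value of the second at an interior reference point. The constant and the exponent depend only on the Lipschitz character.

Convex domains $K$ near $P$ are uniformly Lipschitz. Let $u$ be a normalized eigenfunction of $K$ with eigenvalue $\lambda$, and $\varphi_K$ the normalized positive first eigenfunction. The functions $u(x)e^{\sqrt\lambda\,y}$ and $\varphi_K(x)e^{\sqrt{\lambda_1(K)}\,y}$ are harmonic in $K\times\RR$, and $\sup|u|\le M\sqrt\lambda$. Together with interior estimates, the principle gives
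\begin{equation}\label{BHP}
\|u/\varphi_K\|_{C^{\gamma}(\overline K)}\le Me^{M\sqrt\lambda},
\end{equation}
with $M$ and $\gamma>0$ independent of $K$ and $u$.

\smallskip
(a) Continuity and uniform convergence follow from \eqref{BHP}. Inside $P$ we have $G_t(x)=p_t(x,x)/\varphi(x)^2$. Place the vertex $v$ at the origin, let $\alpha_v<\pi$ be its angle, and put $\mu=\pi/\alpha_v>1$. Separation of variables gives $\varphi(x)\le M|x|^\mu$. For small $t$, $P$ contains the sector of radius $\sqrt t$ and angle $\alpha_v$ at $v$. Bound $p_t(x,x)$ from below by the first term in the eigenfunction expansion of the heat kernel of this sector. For $x$ on the bisector and close to $v$, this gives $p_t(x,x)\ge ct^{-1}(|x|/\sqrt t)^{2\mu}$. Hence $G_t(v)\ge ct^{-1-\mu}$.

\smallskip
(b) Let $\varphi^\sharp$ be the first eigenfunction of $K^\sharp$. Extend $\varphi_K$ by zero and put $a=\int\varphi_K\varphi^\sharp$. Expanding $\varphi_K$ in the eigenfunctions of $K^\sharp$, we get
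\[
D(K)\ge\big(\lambda_2(K^\sharp)-\lambda_1(K^\sharp)\big)(1-a^2)\ge c\,\|\varphi^\sharp-a\varphi_K\|_{L^2}^2\ge c\int_{K^\sharp\setminus K}(\varphi^\sharp)^2 .
\]
If $s=d_H(K,K^\sharp)$, then $K^\sharp\setminus K$ contains a disk of radius $cs$ at distance at least $cs$ from $\partial K^\sharp$. A Harnack chain gives $\varphi^\sharp\ge cs^p$ on this disk, for a fixed $p$. Thus $D(K)\ge cs^{2p+2}$.

\smallskip
(c) Let $u_{j,m}$ and $u^\sharp_{j,m}$ be orthonormal eigenfunctions of $K_m$ and $K_m^\sharp$. Denote the first ones by $\varphi_m$ and $\varphi_m^\sharp$, and let a hat denote division by the corresponding first eigenfunction. Along a subsequence the two families converge in $L^2$ to two orthonormal eigenbases $u_j$ and $u_j^\sharp$ of $P$. By \eqref{BHP} the quotients, suitably extended to $\RR^2$, converge uniformly. The sums in the statement do not depend on the choice of eigenbasis.

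Eigenfunctions of convex domains belong to $H^2$ \cite{Grisvard}, and $-\partial_\nu u_{i,m}=\hat u_{i,m}|\partial_\nu\varphi_m|$ almost everywhere on $\partial K_m$. Green's formula on $K_m$ gives
\begin{equation}\label{green}
\big(\lambda_i(K_m)-\lambda_j(K_m^\sharp)\big)\int_{K_m}u_{i,m}u^\sharp_{j,m}=\int_{\partial K_m}\hat u_{i,m}\hat u^\sharp_{j,m}\,d\omega_m,\qquad d\omega_m=\varphi_m^\sharp|\partial_\nu\varphi_m|\,d\sigma .
\end{equation}
The case $i=j=1$ shows that the positive measure $\omega_m$ has mass $D_m(1+o(1))$. Along a subsequence, $\omega_m/D_m$ converges weakly to a probability measure $\omega$ on $\partial P$.

Restrict $i,j$ to the indices of one eigenvalue $\lambda$ of $P$. Then \eqref{green} reads $L_mS_m-S_mL_m^\sharp=Y_m$, where $L_m$ and $L_m^\sharp$ are the diagonal matrices of eigenvalues. The matrices $S_m$ converge to an orthogonal matrix $S$ with $u_i=\sum_jS_{ij}u_j^\sharp$. Therefore
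\[
\frac{\tr(L_m-L_m^\sharp)}{D_m}=\frac{\tr(S_m^{-1}Y_m)}{D_m}\longrightarrow\sum_{i,j}S_{ij}\int\hat u_i\hat u_j^\sharp\,d\omega=\sum_i\int\hat u_i^2\,d\omega .
\]

It remains to identify $\omega$ on an open side $e$. Use Cartesian coordinates in which the corresponding side of $K_m^\sharp$ lies on $\{y=0\}$ and $K_m^\sharp\subset\{y>0\}$, chosen to converge as $m\to\infty$. Over any compact interval of the open side, the nearby part of $\partial K_m$ is the graph of a convex function $v_m\ge0$. It tends to zero uniformly, and by the construction of $K_m^\sharp$ it vanishes at a point $x_m$ that tends to the midpoint of $e$. Odd reflection and interior estimates give
\begin{equation}\label{linear}
\varphi_m^\sharp(x,v_m(x))=v_m(x)\big(|\partial_\nu\varphi(x)|+o(1)\big),
\end{equation}
locally uniformly, and $|\partial_\nu\varphi|>0$ on the open side by Hopf's lemma. Also, with $\varphi_m$ extended by zero,
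\[
|\partial_\nu\varphi_m|\,d\sigma=\Delta\varphi_m+\lambda_1(K_m)\varphi_m
\]
as distributions on $\RR^2$. These positive measures therefore converge weakly to $|\partial_\nu\varphi|\,d\sigma$, and their mass over any fixed interval of the side is bounded below for large $m$.

The function $v_m$ increases away from $x_m$, and $\omega_m$ has mass $O(D_m)$. By \eqref{linear} and the lower bound just obtained, $v_m/D_m$ is locally bounded on the open side. A subsequence converges locally uniformly to a convex function $\psi\ge0$ that vanishes at the midpoint. Passing to the limit in the definition of $\omega_m$ gives $d\omega=\psi\,(\partial_\nu\varphi)^2d\sigma$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonconvex}]
Almost every triangle has simple spectrum \cite{HJ} and an angle $\pi/\mu$ with $\mu$ irrational. In polar coordinates $(r,\vartheta)$ at that vertex,
\[
u_j=\sum_{k\ge1}a_{jk}J_{k\mu}(\sqrt{\lambda_j}\,r)\sin(k\mu\vartheta)
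\]
for small $r$. Let $k_j$ be the least $k$ with $a_{jk}\ne0$. We claim that the functions $(\partial_\nu u_j)^2$, $j\le N$, are linearly independent on the side $\vartheta=0$.

Suppose that $\sum c_j(\partial_\nu u_j)^2=0$ there with some $c_j\ne0$, and let $k$ be the least $k_j$ with $c_j\neq0$. Multiply by $r^2$ and expand in the powers $r^{s\mu+2l}$, which are distinct for distinct pairs of integers $(s,l)$. The terms with $s=2k$ give
\[
\sum_{j:\,k_j=k}c_ja_{jk}^2J_{k\mu}(\sqrt{\lambda_j}\,r)^2=0 .
\]
Every power $x^{2k\mu+2l}$, $l\ge0$, appears in $J_{k\mu}(x)^2$ with a nonzero coefficient. Hence $\sum_{k_j=k}c_ja_{jk}^2\lambda_j^{k\mu+l}=0$ for all $l\ge0$. This is impossible because the $\lambda_j$ are distinct, and the claim follows.

We can therefore choose $N+1$ linearly independent smooth displacements, compactly supported in the open side, on whose span the derivative of $(\lambda_1,\dots,\lambda_N)$ given by Hadamard's formula is onto $\RR^N$. The implicit function theorem yields a curve of such displacements through $0$ along which $\lambda_1,\dots,\lambda_N$ are constant.
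\end{proof}

\end{document}
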